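\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\St}{\mathcal S}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Minimality of balls for a soft elastic precipitate]{Minimality of balls for a soft elastic precipitate and the Johnson--Cahn threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of the interfacial and the elastic energy of a misfitting precipitate which is softer than the surrounding isotropic matrix. In the plane we prove that, unless the precipitate is extremely soft, the disk is the unique minimizer among all sets of given area exactly up to the bifurcation radius that Johnson and Cahn found among ellipses. In higher dimension we prove that the ball is the unique minimizer up to an explicit radius.
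\end{abstract}

\maketitle

\section{Introduction}

In the classical sharp interface model, the shape of a coherent precipitate in an alloy is found by minimizing
\[
\F(E)=\gamma P(E)+W(E)
\]
over the sets $E\subseteq\R^N$, $N\geq 2$, of prescribed volume. Here $\gamma>0$ is the surface tension, $P$ is the perimeter, and
\[
W(E)=\inf_u\ \frac 12\int_{\R^N} \kappa_E\big(\dive u-N\eps\chi_E\big)^2+2\mu_E\,|e^D(u)|^2\,dx
\]
is the elastic energy produced by a dilatational misfit $\eps\neq 0$. The infimum runs over the displacements $u\in H^1_{\rm loc}(\R^N;\R^N)$ with $Du\in L^2$, and $e^D(u)$ is the trace-free part of the symmetric gradient $e(u)$. The bulk and shear moduli $\kappa_E,\,\mu_E$ take the positive values $\kappa_1,\,\mu_1$ in $E$ and $\kappa_2,\,\mu_2$ outside $E$. We refer to~\cite{FPL} for the physical background.

It is classical that $W$ depends only on the volume if $\mu_1=\mu_2$, and that it is minimized by the ball if $\mu_1>\mu_2$. The interesting case is therefore that of a \emph{soft} precipitate,
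\[
\mu_1<\mu_2\,,
\]
which we assume from now on. The elastic energy then prefers flat shapes to the ball, so the two terms of $\F$ compete. Since $P$ scales like an area and $W$ like a volume, there is a critical radius $R_c\geq 0$ such that the ball $B_R$ is the only minimizer of its volume if $R<R_c$, and is not a minimizer if $R>R_c$. Uniqueness is always meant up to translations and null sets. The problem is to determine $R_c$, and first of all to show that it is not zero.

In 1984, Johnson and Cahn~\cite{JC} used Eshelby's solution~\cite{E} to minimize $\F$ \emph{among ellipses and spheroids}. In the plane, they found that the disk is the best ellipse up to an explicit radius $R_*$, at which a branch of ellipses bifurcates from it. This has become the basic example of a shape transition induced by elasticity. Such transitions have since been computed numerically without the restriction to ellipses, see for instance~\cite{TSV,SG,JSA}. On the rigorous side, Kn\"upfer and Kohn~\cite{KK} found the scaling of the minimal energy for general misfits and equal moduli, and Capriani, Julin and Pisante~\cite{CJP} proved local minimality results for cavities in planar elastic bodies. To our knowledge, however, it has not been proved that the round precipitate minimizes $\F$ among all sets for any positive volume, let alone up to $R_*$.

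The corresponding questions have been answered for the liquid drop model, where $W$ is replaced by the Coulomb energy. Small balls are minimizers by the work of Kn\"upfer and Muratov~\cite{KM}, among others, and Chodosh and Gianocca~\cite{CG} found the exact threshold in $\R^3$. In that model the ball loses its minimality well before it loses its stability. Thus a bifurcation analysis alone cannot be trusted to give $R_c$. An additional difficulty in our case is that $W$ is not a pair interaction, but is defined by a system whose coefficients jump across $\partial E$.

In this paper we show that the planar prediction of Johnson and Cahn is correct among all sets, unless the precipitate is extremely soft, in which case it is false. To state the results, we set
\begin{equation}\label{abc}
m=\frac N{2(N-1)\mu_2}\,,\qquad a=\frac 1{\kappa_1}+m\,,\qquad b=\frac 1{\kappa_2}+m\,,\qquad c=\frac N{2(N-1)}\Big(\frac 1{\mu_1}-\frac 1{\mu_2}\Big)\,,
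\end{equation}
and, if $N=2$,
\[
K=\frac 1c+\frac 1{2b}\,,\qquad R_*=\frac{3\gamma a^2K}{4\eps^2}\,,\qquad \Lambda=\frac 1K\Big(\frac 1a+\frac 1c\Big)\,.
\]
The number $R_*$ is the Johnson--Cahn radius. In plane strain, with a common Poisson ratio $\nu$ and with $t=\mu_1/\mu_2$, it reads
\[
R_*=\frac{3(1+t-2\nu)^2\big(1+(3-4\nu)t\big)}{16\,t(1-t)(1-\nu)}\,\frac\gamma{\mu_1\eps^2}\,.
\]

\begin{maintheorem}[The exact threshold in the plane]\label{thA}
Let $N=2$.
\begin{enumerate}
\item[(i)] If $\Lambda\geq 3/8$, then the disk $B_R$ is the unique minimizer of $\F$ among sets of area $\pi R^2$ for every $R\leq R_*$, and it is not a minimizer for $R>R_*$.
\item[(ii)] If $\Lambda<3/8$, then $\big(1-(1-\sqrt{8\Lambda/3}\,)^2\big)R_*\leq R_c\leq R_*$. If $\Lambda<5/16$, then $R_c<R_*$.
\end{enumerate}
\end{maintheorem}

The assumption in~(i) is mild. It can be written as $\frac 1a+\frac 5{8c}\geq\frac 3{16b}$. Since $1/b<\mu_2$, it holds for every $\kappa_2$ as soon as
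\[
\kappa_1\geq \mu_2/4\,,\qquad\hbox{or}\qquad \mu_1\geq\mu_2/4\,,\qquad\hbox{or}\qquad \kappa_1\geq\mu_1\geq\mu_2/8\,.
\]
By~(ii), an assumption of this kind is necessary. In the remaining window $5/16\leq\Lambda<3/8$ we do not decide whether $R_c=R_*$, but~(ii) gives $R_c>0.99\,R_*$ there.

Above the threshold we do not identify the optimal shapes. We can show, however, that little is lost by considering only ellipses, whatever the area and the moduli.

\begin{maintheorem}[Ellipses are almost optimal at every size]\label{thB}
For every set $E\subseteq\R^2$ of finite perimeter and finite positive area there is an ellipse $E'$ of the same area such that
\[
W(E')\leq W(E)\,,\qquad P(E')\leq\sqrt{\frac{32}{3\pi^2}}\ P(E)<1.04\,P(E)\,.
\]
\end{maintheorem}

In higher dimension we do not compute $R_c$, but we bound it from both sides.

\begin{maintheorem}[Small precipitates are balls]\label{thC}
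Let $N\geq 3$. The ball $B_R$ is the unique minimizer of $\F$ among sets of its volume whenever
\[
R\leq \frac{2\gamma a^2}{5N\eps^2}\bigg(\frac 1c+\min\Big\{\frac 1a,\frac 1b\Big\}\bigg)\,.
\]
Moreover, $R_c\leq C_N\gamma a^2\eps^{-2}(1/c+\mu_2)$ for a constant $C_N$ depending only on $N$.
\end{maintheorem}

The two bounds agree up to a dimensional factor if, for instance, $\mu_1\geq\mu_2/4$ or $\min\{\kappa_1,\kappa_2\}\geq\mu_2/4$.

The proofs rest on a bound for the elastic energy gained by a set in terms of its isoperimetric deficit. In the plane this bound is asymptotically sharp on ellipses of small eccentricity. We obtain it from the principle of complementary energy, by mixing two stress fields. The first is the exact stress for equal shear moduli, which in the plane we estimate by conformal mapping. The second is a pure pressure inside $E$. We build it by superposing uniaxial stresses carried by straight lines, so that its energy is controlled by the areas of the projections of $E$. No existence or regularity theory for minimizers is needed.

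\section{Proof of the main results}

All sets $E$ have finite perimeter and finite positive volume. We write $n=N-1$, we denote by $\omega_j$ the volume of the unit ball of $\R^j$, and we agree that $1/0=+\infty$. If $|E|=|B_R|$, we set
\[
\delta(E)=\frac{P(E)}{P(B_R)}-1\,,\qquad \Delta(E)=\big(1+\delta(E)\big)^2-1\,.
\]
Both quantities are positive unless $E$ is a ball. The symbol $\Av_\theta$ denotes the average over all unit vectors $\theta$, and $\Av_{\theta\perp\xi}$ the average over those orthogonal to $\xi$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$.

Let $\St$ be the space of real symmetric matrix fields $\sigma\in L^2(\R^N)$ with $\dive\sigma=0$. To each $\sigma\in\St$ we associate its pressure and its normalized shear,
\[
p=\frac{\tr\sigma}N\,,\qquad s=\sqrt{\frac nN}\,(\sigma-pI)\,.
\]
Since $\hat\sigma(\xi)\xi=0$, we can write $\hat\sigma=\frac Nn\,\hat p\,\Pi_\xi+\sigma^0$, where $\Pi_\xi$ is the projection on $\xi^\perp$ and $\sigma^0(\xi)$ is a trace-free complex symmetric matrix acting on $\xi^\perp$. Then $|\hat s|^2=|\hat p|^2+\frac nN|\sigma^0|^2$, so that
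\begin{equation}\label{defd}
d(\sigma):=\int_{\R^N}|s|^2-p^2\,dx=\frac nN\int_{\R^N}|\sigma^0|^2\,d\xi\geq 0\,.
\end{equation}
If $N=2$, then $\sigma^0=0$ and $d(\sigma)=0$.

We call $\sigma_E\in\St$ the field with $\hat\sigma_E=\frac Nn\hat\chi_E\Pi_\xi$, and $s_E$ its shear. Its pressure is $\chi_E$, and $\sigma_E^0=0$. For bounded $E$ we have $\sigma_E=\frac Nn(\chi_EI-D^2v)$, where $v$ is the Newtonian potential whose Laplacian is $\chi_E$. In particular, if $E$ is a ball then $\sigma_E=I$ in $E$.

We begin by rewriting the principle of complementary energy.

\begin{lemma}[Dual formula]\label{dual}
For every $E$ we have
\begin{equation}\label{WY}
W(E)=\frac{N^2\eps^2|E|}{2\big(a+Y(E)\big)}\,,
\end{equation}
where
\begin{equation}\label{defY}
Y(E)=\frac 1{|E|}\inf\bigg\{a\int_E(p-1)^2+b\int_{E^c}p^2+c\int_E|s|^2+m\,d(\sigma):\ \sigma\in\St,\ \int_Ep=|E|\bigg\}\,.
\end{equation}
The functional $Y$ is nonnegative, is invariant under dilations, and vanishes on balls.
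\end{lemma}
\begin{proof}
The number $2W(E)$ is the squared distance of $\eps\chi_EI$ from the space of the strains $e(u)$, in the Hilbert norm whose square is $\int\kappa_E(\tr e)^2+2\mu_E|e^D|^2$. The annihilator of this space for the $L^2$ pairing is $\St$. The squared dual norm is
\[
\mathcal E(\sigma)=\int_{\R^N}\frac{p^2}{\kappa_E}+\frac N{2n\mu_E}|s|^2\,dx=a\int_Ep^2+b\int_{E^c}p^2+c\int_E|s|^2+m\,d(\sigma)\,,
\]
where we used~(\ref{abc}) and~(\ref{defd}). By the projection theorem,
\[
2W(E)=\sup_{\sigma\in\St\setminus\{0\}}\frac{\big(N\eps\int_Ep\big)^2}{\mathcal E(\sigma)}\,.
\]
We may normalize $\int_Ep=|E|$, and then $\int_Ep^2=|E|+\int_E(p-1)^2$. This proves~(\ref{WY}). The sign and the invariance of $Y$ are clear, and for a ball the choice $\sigma=\sigma_E$ gives $Y=0$.
\end{proof}

If $E$ is not a ball and $|E|=|B_R|$, formula~(\ref{WY}) gives
\begin{equation}\label{defrho}
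\F(E)-\F(B_R)=\gamma P(B_R)\,\delta(E)\Big(1-\frac R{\rho(E)}\Big)\,,\qquad
\rho(E):=\frac{2\gamma a^2}{N\eps^2}\,\delta(E)\Big(\frac 1a+\frac 1{Y(E)}\Big)\,.
\end{equation}
The number $\rho(E)$ depends only on the shape of $E$. Hence $R_c$ is the infimum of $\rho(E)$ over the sets which are not balls, and $B_R$ is the unique minimizer if and only if $\rho(E)>R$ for all of them.

Our task is thus to bound $Y$ from above. We reduce it to two quantities which do not involve the moduli, namely
\[
X(E)=\frac 1{|E|}\int_E|s_E|^2\,,\qquad Z(E)=\inf\bigg\{\frac 1{|E|}\int_{\R^N}|s|^2:\ \sigma\in\St,\ \sigma=I\hbox{ in }E\bigg\}-1\,.
\]
Both are invariant under dilations.

\begin{lemma}[Mixing two stresses]\label{mix}
For every $E$ we have $X(E)\leq\min\{1,Z(E)\}$ and
\begin{equation}\label{mixest}
\frac 1{cX(E)}+\frac 1{bZ(E)}\leq\frac 1{Y(E)}\leq\Big(\frac 1c+\frac 1m\Big)\frac 1{X(E)}\,.
\end{equation}
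Moreover, $X$ is continuous and $Z$ is lower semicontinuous under $L^1$ convergence of sets.
\end{lemma}
\begin{proof}
By~(\ref{defd}) we have $\int|s_E|^2=|E|$, so $X\leq 1$. Testing~(\ref{defY}) with $\sigma_E$ gives $Y\leq cX$. Let now $\sigma\in\St$ satisfy $\sigma=I$ in $E$. Since $\sigma_E^0=0$, formula~(\ref{defd}) gives
\begin{equation}\label{pyth}
\int_{\R^N}|s-s_E|^2=\int_{E^c}p^2+d(\sigma)=\int_{\R^N}|s|^2-|E|\,.
\end{equation}
As $s=0$ in $E$, this implies $X\leq Z$.

For $0\leq t\leq 1$, the field $(1-t)\sigma_E+t\sigma$ has pressure $1$ and shear $(1-t)s_E$ in $E$. Its pressure is $tp$ outside $E$, and its value of $d$ is $t^2d(\sigma)$. Using it in~(\ref{defY}), together with $m<b$ and~(\ref{pyth}), we find
\[
Y\leq c(1-t)^2X+bt^2Z\,.
\]
Minimizing over $t$ gives the first inequality in~(\ref{mixest}).

For the second one, take any $\sigma\in\St$. Since $a,\,b>m$, the expression in braces in~(\ref{defY}) is at least
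\[
m\int_{\R^N}|s-s_E|^2+c\int_E|s|^2\geq\Big(\frac 1m+\frac 1c\Big)^{-1}\int_E|s_E|^2\,.
\]

Finally, let $E_j\to E$ in $L^1$. Then $s_{E_j}\to s_E$ in $L^2$, so $X(E_j)\to X(E)$. Suppose that $\sigma_j\in\St$ equals $I$ in $E_j$ and that the shears $s_j$ are bounded in $L^2$. By~(\ref{defd}), the fields $\sigma_j$ are bounded in $L^2$ as well. Every weak limit belongs to $\St$ and equals $I$ in $E$, and the semicontinuity of $Z$ follows.
\end{proof}

Every set $E$ is the $L^1$ limit of bounded open polyhedral sets whose perimeters converge to $P(E)$, see~\cite[Remark~13.13]{M}. By the last assertion of Lemma~\ref{mix}, it is enough to prove the bounds~(\ref{Zest}) and~(\ref{Xest}) below for such sets.

We first estimate $Z$ through the projections of $E$. The argument combines the Plancherel formula for the X-ray transform of a tensor field, see~\cite{S}, with the Saint-Venant inequality for the half Laplacian.

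\begin{lemma}[A pure pressure made of uniaxial stresses]\label{xray}
Let $E$ be a bounded open polyhedral set with $|E|=\omega_N$ and outer normal $\nu_E$, and let
\[
h(\theta)=\frac 1{2\omega_n}\int_{\partial E}|\nu_E\cdot\theta|\,d\mathcal H^n\,.
\]
Then $Z(E)\leq \beta_N\big(\Av_\theta h^{N/n}-1\big)$, where $\beta_2=1$ and $\beta_N=2N/(N+1)$ for $N\geq 3$.
\end{lemma}
\begin{proof}
For a function $f$ on $\R^n$, let $[f]^2=\int 2\pi|\xi||\hat f|^2\,d\xi$ be the quadratic form of the half Laplacian, and set $\ell=N\omega_N/(\pi n\omega_n)$. We claim that, if $f\in C_c^\infty(\R^n)$ is supported in an open set of measure at most $\omega_nr^n$, then
\begin{equation}\label{SV}
\Big(\int_{\R^n}f\Big)^2\leq\frac\ell 2\,\omega_Nr^N\,[f]^2\,.
\end{equation}
Indeed, by Getoor's formula~\cite{G}, the half Laplacian of $w(x)=\ell\,(r^2-|x|^2)_+^{1/2}$ equals $1$ in $\{|x|<r\}$. Hence $[w]^2=\int w=\ell\,\omega_Nr^N/2$. The symmetric decreasing rearrangement $f^*$ of $|f|$ is supported in $\{|x|<r\}$, and $[f^*]\leq[f]$ by~\cite[Theorem~9.2]{AL}. Therefore $|\int f|\leq\int f^*\leq[w][f^*]\leq[w][f]$, which is~(\ref{SV}).

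Let now $\psi$ be a smooth, real symmetric matrix field with compact support in $E$. For a unit vector $\theta$ and for $y\in\theta^\perp$, set
\[
f_\theta(y)=\int_\R\psi(y+t\theta)\theta\cdot\theta\,dt\,.
\]
The function $f_\theta$ is supported in the projection of $E$ on $\theta^\perp$. This projection has measure at most $\omega_nh(\theta)$, because every line which meets $E$ meets $\partial E$ at least twice. The Fourier transform of $f_\theta$ at $\xi\in\theta^\perp$ is
\[
T\psi(\xi,\theta):=\hat\psi(\xi)\theta\cdot\theta\,.
\]
We regard $T\psi$ as an element of the real Hilbert space of the complex functions $F(\xi,\theta)$, $\theta\perp\xi$, with norm $\|F\|^2=\int_{\R^N}\Av_{\theta\perp\xi}|F|^2\,d\xi$. By polar coordinates and rotation invariance,
\[
\Av_\theta[f_\theta]^2=2\pi\,\frac{n\omega_n}{N\omega_N}\,\|T\psi\|^2=\frac 2\ell\,\|T\psi\|^2\,.
\]
Together with~(\ref{SV}) and the Cauchy--Schwarz inequality, this gives
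\[
\Big(\frac 1N\int_{\R^N}\tr\psi\Big)^2=\Big(\Av_\theta\int_{\theta^\perp}f_\theta\Big)^2\leq \Gamma\,\|T\psi\|^2\,,\qquad\Gamma:=\omega_N\Av_\theta h^{N/n}\,.
\]
By the Riesz representation theorem, there is $F$ in the closure of the range of $T$ such that $\|F\|^2\leq\Gamma$ and $N\langle F,T\psi\rangle=\int\tr\psi$ for every $\psi$. Define $\sigma\in L^2$ by
\[
\hat\sigma(\xi)=N\Av_{\theta\perp\xi}F(\xi,\theta)\,\theta\otimes\theta\,.
\]
This field is real, because $F(-\xi,\theta)=\overline{F(\xi,\theta)}$. It is symmetric and divergence-free, and $\int\sigma:\psi=\int\tr\psi$ for every $\psi$. Thus $\sigma\in\St$ and $\sigma=I$ in $E$.

Since $\hat p=\Av_{\theta\perp\xi}F$, we have $|E|\leq\int p^2\leq\Gamma$. If $N=2$ then $\int|s|^2=\int p^2$, and we are done. Let $N\geq 3$. Every trace-free symmetric matrix $A$ acting on $\xi^\perp$ satisfies
\[
\Av_{\theta\perp\xi}A\theta\cdot\theta=0\,,\qquad \Av_{\theta\perp\xi}|A\theta\cdot\theta|^2=\frac{2|A|^2}{n(n+2)}\,.
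\]
Hence $\sigma^0:A=N\Av_{\theta\perp\xi}(F-\hat p)\,A\theta\cdot\theta$, and by the Cauchy--Schwarz inequality
\[
|\sigma^0|^2\leq\frac{2N^2}{n(N+1)}\Big(\Av_{\theta\perp\xi}|F|^2-|\hat p|^2\Big)\,.
\]
By~(\ref{defd}), this means that $d(\sigma)\leq\beta_N(\Gamma-\int p^2)$. Since $\beta_N\geq 1$, we conclude that
\[
\int_{\R^N}|s|^2-|E|=\int_{\R^N}p^2-|E|+d(\sigma)\leq\beta_N\big(\Gamma-|E|\big)\,.\qedhere
\]
\end{proof}

The mean of $h$ is fixed by the perimeter, and its oscillation is controlled by the isoperimetric deficit. This leads to the following bounds.

\begin{lemma}\label{Zlem}
For every $E$ we have
\begin{equation}\label{Zest}
Z(E)\leq\frac 43\,\Delta(E)\quad\hbox{if }N=2\,,\qquad Z(E)\leq\frac{2N}{N+1}\Big(\big(1+\delta(E)\big)^{2+1/n}-1\Big)\quad\hbox{if }N\geq 3\,.
\end{equation}
\end{lemma}
\begin{proof}
We may take $E$ as in Lemma~\ref{xray}. Since $\Av_\theta|\theta_1|=2\omega_n/(N\omega_N)$, we have $\Av_\theta h=1+\delta$.

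Let first $N=2$. Denote by $e_1,\dots,e_J$ the vectors of the sides of $E$, and consider the Minkowski sum $L=\sum_j[-e_j/4,e_j/4]$. Its support function $h_L$ is $h$ composed with a rotation by a right angle. Moreover,
\[
|L|=\frac 18\sum_{i,j}|\det(e_i,e_j)|=\frac 12\int_{\partial E}h_L(\nu_E)\,d\mathcal H^1\geq\sqrt{|E|\,|L|}\,,
\]
where the last step is the Wulff inequality~\cite[Theorem~20.8]{M}. Thus $|L|\geq|E|=\pi$. Let $V=\Av_\theta(h-1-\delta)^2$. As a function of the angle, $h$ is $\pi$-periodic, so $\Av_\theta(h')^2\geq 4V$. The formula for the area of a convex set in terms of its support function then gives
\[
1\leq\frac{|L|}\pi=\Av_\theta\big(h^2-(h')^2\big)\leq(1+\delta)^2-3V\,.
\]
Hence $V\leq\Delta/3$, and by Lemma~\ref{xray} we get $Z\leq\Av_\theta h^2-1=\Delta+V\leq 4\Delta/3$.

Let now $N\geq 3$. The Petty projection inequality, proved for non-convex sets by Zhang~\cite{Z}, states in our normalization that $\Av_\theta h^{-N}\leq 1$. Hence $\Av_\theta h^{-1}\leq 1$. The function $y=h/(1+\delta)$ therefore satisfies
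\[
\Av_\theta y=1\,,\qquad\Av_\theta\frac 1y\leq 1+\delta\,,\qquad y\leq\frac{N\omega_N}{2\omega_n}=\frac n2\int_0^\pi(\sin t)^{N-2}\,dt\leq n\,.
\]
Using $y^{1/n}\leq 1+(y-1)/n$, we obtain
\[
\Av_\theta y^{N/n}\leq 1+\Av_\theta\frac{(y-1)^2}n\leq 1+\Av_\theta\frac{(y-1)^2}y=\Av_\theta\frac 1y\leq 1+\delta\,.
\]
Thus $\Av_\theta h^{N/n}\leq(1+\delta)^{2+1/n}$, and we conclude by Lemma~\ref{xray}.
\end{proof}

In the plane, the inequality $X\leq Z$ loses a factor $2$ near the disk, so we need a separate estimate for $X$. We identify $\R^2$ with $\C$ and use the Beurling transform $\B$, that is, the Fourier multiplier $\bar\xi/\xi$, see~\cite[Chapter~4]{AIM}. It is an isometry of $L^2$, it satisfies $\int f\,\B g=\int g\,\B f$, and $\B f$ is holomorphic outside the support of $f$. For bounded $E$ we have $\B\chi_E=\partial_z C_E$, where
\[
C_E(z)=\frac 1\pi\int_E\frac{dA(\zeta)}{z-\zeta}
\]
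is the continuous solution of $\partial_{\bar z}C_E=\chi_E$ which vanishes at infinity. When $N=2$, every $\sigma\in\St$ satisfies $\hat\sigma=2\hat p\,\Pi_\xi$. This gives $\B p=\frac 12(\sigma_{22}-\sigma_{11})+i\sigma_{12}$, whence
\begin{equation}\label{beur}
|s|=|\B p|\,,\qquad X(E)=\frac 1{|E|}\int_E|\B\chi_E|^2\,.
\end{equation}
The coefficient estimate in the next proof is Carleman's argument for the isoperimetric inequality~\cite{C}, applied to an exterior conformal map. Related inequalities between perimeter, area and capacity appear in the study of planar bubbles~\cite{N}.

\begin{lemma}[Sharp bound on the shear in the plane]\label{Xlem}
For every $E\subseteq\R^2$ we have
\begin{equation}\label{Xest}
X(E)\leq\frac{2\Delta(E)}{3+2\Delta(E)}\,.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $E$ is a finite union of closed nondegenerate triangles.

We first reduce to the case of a connected set. Suppose that $E$ is disconnected, let $E_1$ be one of its components, and let $E_2=E\setminus E_1$. For $z\in\C$ set
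\[
E(z)=(E_1+z)\cup E_2\,,\qquad f(z)=\int_{E(z)}|\B\chi_{E(z)}|^2\,.
\]
The function $f$ is bounded and continuous. The open set $\Omega=\{z:(E_1+z)\cap E_2=\emptyset\}$ contains $0$, and its complement is compact with nonempty interior. For $z\in\Omega$,
\[
f(z)=\int_{E_1}\big|\B\chi_{E_1}(\zeta)+\B\chi_{E_2}(\zeta+z)\big|^2\,dA+\int_{E_2}\big|\B\chi_{E_2}(\zeta)+\B\chi_{E_1}(\zeta-z)\big|^2\,dA\,.
\]
Both integrands are squared moduli of holomorphic functions of $z$, so $f$ is subharmonic in $\Omega$. We apply the maximum principle to $f-\eta\log|z-z_0|$, with $z_0\notin\overline\Omega$, and let $\eta\searrow 0$. This gives a point $z\in\partial\Omega$ with $f(z)\geq f(0)$. For this $z$, the sets $E_1+z$ and $E_2$ touch, and their intersection has zero area. Therefore $E(z)$ has the same area as $E$, fewer components, no larger perimeter, and $X(E(z))\geq X(E)$.

The right-hand side of~(\ref{Xest}) increases with $\Delta$, so by induction we may assume that $E$ is connected. By adding arbitrarily small squares around the finitely many points where more than two sides meet, we may also assume that $\partial E$ consists of disjoint simple closed polygons.

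Let $U$ be the unbounded component of $\C\setminus E$. It is bounded by one of these polygons, whose length we call $L_0$. Let $A_0=|\C\setminus U|$, and let
\[
\varphi(w)=r\big(w+a_0+a_1w^{-1}+\cdots\big)\,,\qquad r>0\,,
\]
be the conformal map of $\{|w|>1\}$ onto $U$. We can expand $C_E(\varphi(w))=\sum_{j\geq 1}\alpha_jw^{-j}$, with $\alpha_1=|E|/(\pi r)$. By the conformal invariance of the Dirichlet integral,
\[
\int_U|\B\chi_E|^2=\pi\sum_{j\geq 1}j|\alpha_j|^2\geq\frac{|E|^2}{\pi r^2}\,.
\]
Since $\int_\C|\B\chi_E|^2=|E|$, we deduce that
\begin{equation}\label{Xcap}
X(E)\leq 1-\frac{|E|}{\pi r^2}\,.
\end{equation}

It remains to bound the capacity $r$. Write
\[
\frac{\varphi'(w)}r=1+\sum_{j\geq 2}c_jw^{-j}=\Big(1+\sum_{j\geq 2}b_jw^{-j}\Big)^2\,,\qquad S=\sum_{j\geq 2}|b_j|^2\,.
\]
The length formula and the area theorem, see~\cite{P}, give
\[
L_0=2\pi r(1+S)\,,\qquad A_0=\pi r^2\Big(1-\sum_{j\geq 2}\frac{|c_j|^2}{j-1}\Big)\,.
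\]
We have $c_2=2b_2$. For $j\geq 3$, the coefficient $c_j=b_j+b_j+\sum_{i=2}^{j-2}b_ib_{j-i}$ is a sum of $j-1$ terms, so that
\[
\frac{|c_j|^2}{j-1}\leq 2|b_j|^2+\sum_{i=2}^{j-2}|b_i|^2|b_{j-i}|^2\,.
\]
Summing over $j$, we get $A_0\geq\pi r^2(1-4S-S^2)$, and hence $L_0^2/(2\pi)+A_0\geq 3\pi r^2$.

The holes of $E$ have total area $A_0-|E|$ and total perimeter $P(E)-L_0$. By the isoperimetric inequality, $A_0-|E|\leq(P(E)-L_0)^2/(4\pi)$. Therefore
\[
\big(3+2\Delta(E)\big)|E|=\frac{P(E)^2}{2\pi}+|E|\geq\frac{L_0^2}{2\pi}+A_0\geq 3\pi r^2\,.
\]
Inserting this in~(\ref{Xcap}), we obtain~(\ref{Xest}).
\end{proof}

The last ingredient is the energy of an ellipse. It is contained in Eshelby's solution, but the inequality that we need has a short direct proof.

\begin{lemma}[Ellipses]\label{ell}
For $0<k<1$, let $E_k\subseteq\R^2$ be the ellipse with semiaxes $1+k$ and $1-k$. Then
\begin{equation}\label{ellest}
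\frac 1{Y(E_k)}\leq\frac 1c+\frac{1-k^2}{k^2}\,K\,,\qquad 1+\delta(E_k)=\frac{g(k^2)}{\sqrt{1-k^2}}\,,
\end{equation}
where $g(x)=\sum_{j\geq 0}\binom{1/2}j^2x^j=1+\frac x4+\frac{x^2}{64}+\cdots$ and $g(1)=4/\pi$.
\end{lemma}
\begin{proof}
We write $E=E_k$. The exterior conformal map is $\varphi(w)=w+k/w$. Thus $|E|=\pi(1-k^2)$ and, by Parseval's identity,
\[
P(E)=\int_0^{2\pi}|1-ke^{-2it}|\,dt=2\pi g(k^2)\,.
\]
This proves the formula for $\delta$. For $k=1$ the integral equals $8$, so $g(1)=4/\pi$.

The function equal to $\bar z-kz$ in $E$, and to $(1-k^2)/w$ at the exterior point $z=\varphi(w)$, is continuous. Hence it is $C_E$. It follows that $\B\chi_E=-k$ in $E$, that $\int_{E^c}|\B\chi_E|^2=(1-k^2)|E|$, and that
\[
\int_{E^c}(\B\chi_E)^2=(1-k^2)^2\int_{|w|>1}\frac{1-k\bar w^{-2}}{w^4(1-kw^{-2})}\,dA=0\,,
\]
because the integrand has zero mean on every circle $\{|w|=t\}$. Consequently,
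\[
\int_{E^c}(\re\B\chi_E)^2=\frac{1-k^2}2\,|E|\,.
\]
Let now $\sigma$ be admissible in~(\ref{defY}), and define $x,\,y\geq 0$ by $x^2|E|=\int_E|\B p|^2$ and $y^2|E|=\int_{E^c}p^2$. Taking real parts in the identity
\[
\int_E\B p=\int_\C p\,\B\chi_E=-k|E|+\int_{E^c}p\,\B\chi_E\,,
\]
we find $k\leq x+y\sqrt{(1-k^2)/2}$. By the Cauchy--Schwarz inequality,
\[
k^2\leq(cx^2+by^2)\Big(\frac 1c+\frac{1-k^2}{2b}\Big)\,.
\]
By~(\ref{beur}), the expression in braces in~(\ref{defY}) is at least $(cx^2+by^2)|E|$. The bound on $1/Y$ follows.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $E\subseteq\R^2$ be any set other than a disk. By~(\ref{mixest}), (\ref{Zest}) and~(\ref{Xest}),
\begin{equation}\label{key}
\frac 1{Y(E)}\geq\frac 1c\Big(1+\frac 3{2\Delta}\Big)+\frac 3{4b\Delta}=\frac 1c+\frac{3K}{2\Delta}\,.
\end{equation}
Since $\Delta=\delta(2+\delta)$, the definition of $\rho$ in~(\ref{defrho}) gives
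\begin{equation}\label{lower}
\frac{\rho(E)}{R_*}=\frac{4\delta}{3K}\Big(\frac 1a+\frac 1{Y(E)}\Big)\geq\frac 43\,\Lambda\delta+\frac 2{2+\delta}=1+\Big(\frac 43\,\Lambda-\frac 12\Big)\delta+\frac{\delta^2}{2(2+\delta)}\,.
\end{equation}
If $\Lambda\geq 3/8$, the right-hand side is strictly larger than $1$. Hence the disk is the unique minimizer for every $R\leq R_*$. For any $\Lambda$, the inequality between the arithmetic and the geometric mean gives
\[
\frac{\rho(E)}{R_*}\geq\frac 43\,\Lambda(2+\delta)+\frac 2{2+\delta}-\frac 83\,\Lambda\geq 2\sqrt{\frac{8\Lambda}3}-\frac{8\Lambda}3\,,
\]
which is the lower bound in~(ii).

In the other direction, Lemma~\ref{ell} gives $\delta(E_k)=\frac 34k^2+\frac{33}{64}k^4+O(k^6)$ as $k\searrow 0$, and
\[
\frac{\rho(E_k)}{R_*}\leq\frac 43\,\delta(E_k)\Big(\Lambda-1+\frac 1{k^2}\Big)=1+\Big(\Lambda-\frac 5{16}\Big)k^2+O(k^4)\,.
\]
Thus $R_c\leq R_*$ in all cases, and $R_c<R_*$ if $\Lambda<5/16$.
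\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
If $E$ is a disk we take $E'=E$. Otherwise, we define $k\in(0,1)$ by $k^2/(1-k^2)=2\Delta(E)/3$, and we let $E'$ be the dilate of $E_k$ with area $|E|$. Comparing~(\ref{key}) with~(\ref{ellest}), we see that $Y(E')\geq Y(E)$. Hence $W(E')\leq W(E)$ by~(\ref{WY}).

Set $x=k^2$ and $\beta=4/\pi-1$. Then $1+\Delta(E)=(1+x/2)/(1-x)$, and $g(x)\leq 1+\beta x$ because $g$ is convex on $[0,1]$. Therefore
\[
\frac{P(E')^2}{P(E)^2}=\frac{g(x)^2}{1+x/2}\leq\frac{(1+\beta x)^2}{1+x/2}\,.
\]
Since $\beta>1/4$, the last expression increases with $x$. Its value at $x=1$ is $32/(3\pi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Let $E\subseteq\R^N$ be any set other than a ball. The bound for $Z$ in~(\ref{Zest}) is a convex function of $\delta$ which vanishes at $0$. Since $(6/5)^{1/n}\leq 1+1/(5n)$, its value at $\delta=1/5$ is at most
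\[
\frac{2(n+1)}{n+2}\Big(\frac{11}{25}+\frac{36}{125n}\Big)=\frac{110n^2+182n+72}{125n^2+250n}<1\,.
\]
Hence, if $\delta\leq 1/5$, then $X\leq Z\leq 5\delta$, and~(\ref{mixest}) gives
\[
\delta\Big(\frac 1a+\frac 1Y\Big)>\frac 15\Big(\frac 1c+\frac 1b\Big)\,.
\]
If instead $\delta>1/5$, we use only $X\leq 1$, and~(\ref{mixest}) gives
\[
\delta\Big(\frac 1a+\frac 1Y\Big)>\frac 15\Big(\frac 1a+\frac 1c\Big)\,.
\]
In both cases $\rho(E)$ is strictly larger than the radius in the statement. By~(\ref{defrho}), this proves the first assertion.

For the second one, fix an ellipsoid $E_0\subseteq\R^N$ which is not a ball. Inside $E_0$, the Hessian of its Newtonian potential is a constant matrix which is not a multiple of the identity. Hence $X(E_0)>0$. By the second inequality in~(\ref{mixest}), and since $1/a<1/m<2\mu_2$, we conclude that
\[
R_c\leq\rho(E_0)\leq\frac{2\gamma a^2}{N\eps^2}\,\delta(E_0)\bigg(2\mu_2+\frac{1/c+2\mu_2}{X(E_0)}\bigg)\leq C_N\,\frac{\gamma a^2}{\eps^2}\Big(\frac 1c+\mu_2\Big)\,.\qedhere
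\]
\end{proof}

\end{document}
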